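\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\concl}[2]{\medskip\noindent\textbf{Conclusion #1.} {\itshape #2}\medskip}
\numberwithin{equation}{section}
\begin{document}
\title{\large\textbf{Plane Waves and a Global Chart of the Solution Space for Class B Cosmologies: The Vacuum Case in Every Dimension and the Einstein--Maxwell Case}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A factorization of matrix functions on an annulus is used to integrate the field equations of Class B cosmologies and to chart their solutions globally. Two families are treated: the vacuum models on all non-exceptional, non-unimodular groups $\R\ltimes\R^n$, in every dimension $n+2\ge4$, and the four-dimensional Einstein--Maxwell models of all non-exceptional Class B Types. For both we obtain: a) a proof that every solution is a homogeneous plane wave or converges to one, b) a one-to-one labelling of the latter solutions by their limiting wave, a point of a sphere and a scale, up to rotations, and c) the general line element, in terms of explicit series which converge throughout the history of the model. The reduced equations form a Schlesinger system, in which the matrix of structure constants is paired with a dual matrix of conserved spectrum. In vacuum we also show that every solution other than a plane wave starts in a Kasner regime, and we relate its exponents to the late time data.
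\end{abstract}

\section{Introduction}
The search for the general solution within a given Bianchi Type goes back to Kasner, Taub and Joseph, who settled the vacuum Types I, II and V (see \cite{Exact}). For Type III, Christodoulakis and Terzis \cite{CT1} used the automorphism group to isolate the known metrics and to compress all the others into one second order ODE. They later solved this equation by the sixth Painlev\'e transcendent \cite{CT2} (see also \cite{Valent}), and did the same for Types VII$_h$ and IV \cite{TC1,TC2}. On the qualitative side, Hewitt and Wainwright \cite{HW} showed that the vacuum Class B models run from Kasner states to plane waves (see also \cite{Rad}). Yamamoto \cite{Yam} identified the same kinds of attractor in the presence of a Maxwell field, and integrated some locally rotationally symmetric cases. In five dimensions, Hervik \cite{Her} constructed homogeneous plane waves and asked whether they are late time attractors. Hervik, Kunduri and Lucietti \cite{HKL} found the non-exceptional ones to be stable, and left the question open in general dimension. Sato and Tsuyuki \cite{ST} integrated the vacuum equations in arbitrary dimension for certain special groups.

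To our knowledge, no general solution has been given for the Class B Einstein--Maxwell models, or for a general group $\R\ltimes\R^n$ with $n>2$. In this work we give both. We also determine exactly which values of the constants produce a Lorentzian cosmology, and when two sets of values produce the same one. The Painlev\'e representation does not supply this information even for vacuum Type III.

Our tools have a history of their own. The linear system for metrics with commuting Killing fields is due to Belinskii and Zakharov \cite{BZ}. It was applied to Bianchi models in \cite{BF} and related to the Schlesinger equations by Korotkin and Nicolai \cite{KN}; factorization methods in gravity are reviewed in \cite{CC}. The superposition of two waves by factorization is an idea of Krichever \cite{Kri}, and the global solvability of such factorizations under a reality condition was shown by Brander \cite{Bra}. The gluing of two three-point Fuchsian systems, and the resulting determinant, come from Cafasso, Gavrylenko and Lisovyy \cite{GL,CGL}, who build on Widom \cite{Wid}. We prove what we need of these results, in a form that requires no genericity assumption.

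Section 2 reduces the field equations to a matrix system and solves it. Section 3 applies the result to the vacuum models, with Type III as an illustration, and section 4 to the Einstein--Maxwell models. Section 5 discusses the scope of the results.

\section{The Method}
Let $A$ be a real $n\times n$ matrix, $n\ge2$, and let $G_A=\R\ltimes\R^n$ be the group with invariant 1-forms $dx$ and $\sigma=e^{xA}dy$, where $y\in\R^n$ is a column. Class B means $\tr A\neq0$, and we rescale $x$ so that
\begin{equation}
\tr A=1 .
\end{equation}
We call $A$ \emph{non-exceptional} if $-1$ is not one of its eigenvalues, and we assume this throughout. For $n=2$ it leaves all of Class B except VI$_{-1/9}$; Type III is $A=\mathrm{diag}(1,0)$.

We consider $G_A$-invariant Lorentzian metrics with spacelike orbits. Two of them are regarded as the same if they differ by a choice of time, of shift, or by an automorphism. We write $|K|^2=\tr K^TK$, and $K_s$, $K_a$ for the symmetric and antisymmetric parts of a matrix $K$.

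\subsection{The reduced equations}
With zero shift and a suitable time coordinate, every such metric reads
\begin{equation}\label{ansatz}
ds^2=e^{2k(t)}(-dt^2+dx^2)+\big|E(t)\,(\sigma+\beta(t)\,dx)\big|^2 ,
\end{equation}
with $E$ invertible. Suppose that there is no energy flux along $\R^n$. The momentum constraints along the Killing fields $\partial_{y^a}$ then say that $e^xe^{xA^T}E^TE\dot\beta$ is independent of $x$, i.e.\ $(A^T+1)E^TE\dot\beta=0$. Thus $\beta$ is constant, and an automorphism sets it to zero.

Every automorphism fixes $dx$, which is the trace of the adjoint representation up to sign. The automorphisms that preserve $\beta=0$ therefore act by $E\to EV$, with $V$ constant and commuting with $A$.

Introduce symmetric matrices $P,X$ and antisymmetric matrices $S,\Omega$ by
\begin{equation}\label{vars}
\dot EE^{-1}=P+S,\qquad B=EAE^{-1}=X+\Omega ,
\end{equation}
and put $\theta=\tr P$ and $D=d/dt-[S,\cdot\,]$. These variables are invariant under the remaining automorphisms. A rotation of the frame, $E\to O(t)E$, gives $S$ any value we like. In particular $\dot O=O(\Omega-S)$ leads to a frame with $S=\Omega$, which is unique up to a constant element of $O(n)$.

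For a block metric with Killing part $h=e^{xA^T}E^TEe^{xA}$ and $W=\sqrt{\det h}$, the Ricci tensor has the standard components
\[
R^a{}_b=-\frac{1}{2W}\nabla^i\big(Wh^{-1}\partial_ih\big)^a{}_b,\qquad
R_{\pm\pm}=2\partial_\pm k\,\partial_\pm\ln W-\partial_\pm^2\ln W-\tfrac14\tr(h^{-1}\partial_\pm h)^2 .
\]
Here $\nabla$ refers to the $(t,x)$ plane and $\partial_\pm=\partial_t\pm\partial_x$. In our variables, and in the frame $E\sigma$, these become
\begin{equation}\label{ricci}
e^{2k}(R_{ab})=DP+\theta P-X-[X,\Omega],\qquad
R_{\pm\pm}=2\dot k(\theta\pm1)-\dot\theta-|P\pm X|^2 .
\end{equation}
The mixed components vanish identically. The one remaining field equation follows from the others by the contracted Bianchi identity, because $dW\ne0$.

In vacuum, (\ref{vars}) and (\ref{ricci}) give
\begin{equation}\label{evol}
DB=[P,B],\qquad DP+\theta P=X+[X,\Omega].
\end{equation}
The trace of the second equation is $\dot\theta=1-\theta^2$. The difference and the sum of the equations $R_{\pm\pm}=0$ then amount to
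\begin{equation}\label{constr}
\dot k=\tr PX,\qquad |P-\theta X|^2=(\theta^2-1)(1+|X|^2).
\end{equation}
Hence $\theta^2\ge1$. After a translation and possibly a reversal of time, either $\theta=1$, or $\theta=\coth t$ with $t>0$. The first case is elementary. The rest of this section solves (\ref{evol}) with $\theta=\coth t$, for matrices of any size and \emph{without} any condition on traces or norms. Section 4 will need this generality.

\subsection{The dual matrix and the linear system}
Write $s=\sinh t$, $c=\cosh t$, $q=e^{-t}$, and define
\begin{equation}
Y=sP-cX,\qquad Q=cP-sX,\qquad C=Y-\Omega .
\end{equation}
Then $P=(Y+cX)/s$ and $Q=(X+cY)/s$. Equations (\ref{evol}) turn into $DX=[P,\Omega]$, $DY=[\Omega,Q]$ and $D\Omega=[Y,X]/s$, or equivalently
\begin{equation}\label{sys}
DB=[P,B],\qquad DC=[Q,C].
\end{equation}
Thus $C$ plays a role dual to that of $B$, and its spectrum is conserved. In particular
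\begin{equation}
\delta=\tr C^2-\tr B^2=|Y|^2-|X|^2=|Q|^2-|P|^2
\end{equation}
is constant.

Unless otherwise stated we use the frame $S=\Omega$. With $z=q\lambda$, put
\begin{equation}\label{lax}
L=\frac{B}{\lambda-1}-\frac{B^T}{\lambda+1}+\frac{C}{\lambda-e^t}-\frac{C^T}{\lambda+e^t},\qquad
M=\frac{2z(Y-z\Omega)}{1-z^2},
\end{equation}
so that
\begin{equation}\label{ML}
M+\lambda L=\frac{2\lambda(X+\lambda\Omega)}{\lambda^2-1}.
\end{equation}
A prime will denote $\partial_\lambda$. The rational function $\dot L-M'-[M,L]$ vanishes at infinity, and its double poles cancel. Its residues at $1$ and $e^t$ are $\dot B-[M(1),B]$ and $\dot C-[(M+\lambda L)(e^t),C]$, where
\begin{equation}\label{M1}
M(1)=P+\Omega-\theta B,\qquad (M+\lambda L)(e^t)=Q+\Omega-\theta C .
\end{equation}
The other two residues are minus the transposes of these. Therefore (\ref{sys}) is exactly the compatibility condition of $\Psi'=L\Psi$ and $\dot\Psi=M\Psi$. It is a Schlesinger system with four poles.

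\subsection{The data at late times}
Let $\varepsilon=|P|^2+|X|^2+|\delta|$. The terms containing $\Omega$ cancel in its derivative, and (\ref{evol}) gives
\begin{equation}\label{energy}
\dot\varepsilon=-\frac2s\tr PQ,\qquad\text{so that}\qquad |\dot\varepsilon|\le\frac{2\varepsilon}{s}.
\end{equation}
Thus $\varepsilon\tanh^2(t/2)$ is non-decreasing and $\varepsilon\coth^2(t/2)$ is non-increasing. Also $|\Omega|^2=|X|^2-\tr B^2$, with $\tr B^2$ constant. Every solution therefore extends to all $t>0$ and is bounded as $t\to\infty$.

We shall twice meet a system of the form
\begin{equation}\label{model}
\dot\xi=q\,\alpha_1(q,\xi,\eta),\qquad \dot\eta=\Lambda(\xi)\eta+q\,\alpha_2(q,\xi,\eta),
\end{equation}
with coefficients smooth for $0\le q<1$, and with $\Lambda(\xi)$ antisymmetric for a fixed scalar product. For a solution bounded at late times, the first equation gives $\xi=\xi_0+O(q)$. With $\Lambda_0=\Lambda(\xi_0)$, the second then gives $\tilde\eta:=e^{-t\Lambda_0}\eta=\eta_0+O(q)$.

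Conversely, let $(\xi_0,\eta_0)$ be given. The solutions with these limits are the fixed points of
\[
\xi=\xi_0-\int_t^\infty q\alpha_1\,dt',\qquad
\tilde\eta=\eta_0-\int_t^\infty e^{-t'\Lambda_0}\big[(\Lambda(\xi)-\Lambda_0)\eta+q\alpha_2\big]dt' .
\]
Consider the unit ball of the norm $\sup_{t\ge t_1}(e^{t/2}|\xi-\xi_0|+|\tilde\eta-\eta_0|)$. On it, both the size and the Lipschitz constant of the integrals are $O(e^{-t_1/2})$, so for large $t_1$ there is exactly one fixed point. Any bounded solution with the given limits lies in this ball when $t_1$ is large. Hence each pair $(\xi_0,\eta_0)$ comes from exactly one bounded solution.

In the frame $S=\Omega$, system (\ref{sys}) reads
\begin{equation}\label{late}
\dot B=\frac1s[Y+qX,B],\qquad \dot Y=2[\Omega,Y]+\frac1s[\Omega,X+qY].
\end{equation}
This has the form (\ref{model}) with $\xi=B$ and $\eta=Y$. Since $(Y+qX)/s$ is integrable at infinity, $B(t)$ is similar to its limit. We have shown the following.

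\concl{1}{The solutions of (\ref{sys}) in the frame $S=\Omega$ exist for all $t>0$. They correspond one-to-one to the pairs formed by a real matrix $B_0=X_0+\Omega_0$ and a real symmetric matrix $Y_0$, through
\begin{equation}\label{asym}
B=B_0+O(q),\qquad Y=e^{2t\Omega_0}Y_0e^{-2t\Omega_0}+O(q).
\end{equation}
Moreover $B(t)$ is similar to $B_0$.}

\subsection{Integration of the system}
We now construct the solution with data $(B_0,Y_0)$. Put $C_0=Y_0-\Omega_0$.

\medskip\noindent\textbf{Two auxiliary series}\\
For a real matrix $K$ let $F_K(z)=\sum_{m\ge0}F_mz^m$ be the solution of
\begin{equation}\label{Feq}
z\frac{dF}{dz}=2FK_a-\frac{2(K_a+zK_s)}{1-z^2}F,\qquad F(0)=1 .
\end{equation}
With $F_{-1}=0$ and $F_0=1$, its coefficients follow from
\begin{equation}\label{rec}
mF_m+2[K_a,F_m]=-2K_sF_{m-1}+F_{m-2}(m-2-2K_a).
\end{equation}
This is uniquely solvable, because $\mathrm{ad}\,K_a$ has imaginary spectrum. The origin is a singular point of the first kind, so the series converges for $|z|<1$. The product $R=F(-z)^TF(z)$ satisfies $z\,dR/dz=-2[K_a,R]$, which forces $R=1$. Thus $F(z)^{-1}=F(-z)^T$.

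Set
\begin{equation}
f(\lambda)=F_{B_0}(1/\lambda),\qquad g(\lambda)=F_{C_0}(q\lambda)\,e^{-2t\Omega_0},\qquad J=fg^{-1}.
\end{equation}
Here $f$ is holomorphic for $1<|\lambda|\le\infty$, and $g$ for $|\lambda|<e^t$. The Laurent coefficients of $J$ are real, and $J(\lambda)J(-\lambda)^T=1$. By (\ref{Feq}),
\begin{equation}\label{fg}
\lambda f'+2f\Omega_0=\ell f,\qquad \lambda g'+2g\Omega_0=\mu g=-\dot g,
\end{equation}
where
\[
\ell=\frac{2\lambda(X_0+\lambda\Omega_0)}{\lambda^2-1},\qquad \mu=\frac{2(\Omega_0-zY_0)}{1-z^2}.
\]

\medskip\noindent\textbf{The factorization}\\
We look for $H_+$ holomorphic in $|\lambda|<e^t$ and $H_-$ holomorphic in $1<|\lambda|\le\infty$, such that
\begin{equation}\label{fact}
H_+f=H_-g,\qquad H_+(0)=1 .
\end{equation}
Fix a circle $|\lambda|=r$ with $1<r<e^t$. Split the square integrable row vectors on it as $\mathcal H_+\oplus\mathcal H_-$, the spans of the positive and of the non-positive powers of $\lambda$. Let $\Pi_\pm$ be the projections, and define $T(u)w=\Pi_+(wu)$ on $\mathcal H_+$. One has $T(v)T(u)=T(uv)$ whenever $u$ is holomorphic inside the circle or $v$ is holomorphic outside it. In particular $T(f^{-1})$ and $T(g)$ are invertible. Inserting $\Pi_+=1-\Pi_-$ we find
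\begin{equation}\label{TTT}
T(g)T(J)T(f^{-1})=1-\mathcal G\mathcal F,\qquad
\mathcal Fw=\Pi_-(wf^{-1})f,\qquad \mathcal Gw=\Pi_+(wg^{-1})g .
\end{equation}
The operators $\mathcal F:\mathcal H_+\to\mathcal H_-$ and $\mathcal G:\mathcal H_-\to\mathcal H_+$ are of trace class, since the Fourier coefficients of $f^{-1}$ and $g^{-1}$ decay geometrically. Put $\tau=\det(1-\mathcal G\mathcal F)$.

The operator $T(J)$ is injective. Indeed, let $w_+J=w_-$ with $w_\pm\in\mathcal H_\pm$. This relation continues both functions across the circle, and
\[
w_+(\lambda)\,w_+(-\bar\lambda)^\dagger=w_-(\lambda)\,w_-(-\bar\lambda)^\dagger .
\]
The two sides define a holomorphic function on the sphere which vanishes at $0$, hence everywhere. On the imaginary axis this says $|w_+|^2=0$, so $w_+=0$.

By the Fredholm alternative, $\tau\ne0$ and $T(J)$ is invertible for every $t>0$. The unique solution of (\ref{fact}) is therefore, row by row,
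\begin{equation}\label{Hplus}
H_+=1-T(J)^{-1}\Pi_+J=1-T(f^{-1})(1-\mathcal G\mathcal F)^{-1}\mathcal Gf,\qquad H_-=H_+J .
\end{equation}
It has real coefficients and is smooth in $t$. Liouville's theorem gives
\begin{equation}\label{sym}
H_+(\lambda)H_+(-\lambda)^T=H_-(\lambda)H_-(-\lambda)^T=1,
\end{equation}
so both factors are everywhere invertible. We write $H=H_+(1)$.

\medskip\noindent\textbf{The solution}\\
Let $\Psi=H_+f\lambda^{2\Omega_0}=H_-g\lambda^{2\Omega_0}$. From (\ref{fg}),
\begin{align}
\lambda\Psi'\Psi^{-1}&=\lambda H_+'H_+^{-1}+H_+\ell H_+^{-1}=\lambda H_-'H_-^{-1}+H_-\mu H_-^{-1},\label{dl}\\
\dot\Psi\Psi^{-1}&=\dot H_+H_+^{-1}=\dot H_-H_-^{-1}-H_-\mu H_-^{-1}.\label{dt}
\end{align}
The function (\ref{dl}) is rational and vanishes at $0$ and $\infty$. Its only poles are simple ones at $\pm1$ and $\pm e^t$. By (\ref{sym}), $\Psi'\Psi^{-1}$ has the form $L$ of (\ref{lax}), with
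\begin{equation}
B=HB_0H^{-1},\qquad C=H_-(e^t)\,C_0\,H_-(e^t)^{-1}.
\end{equation}
The residues add up to zero, so $C_a=-B_a$, as required.

The function (\ref{dt}) is rational, finite at $\infty$ and zero at $0$. Its only poles are at $\pm e^t$, where they cancel those of $\lambda L$. It therefore equals $M$, and $B$, $C$ solve (\ref{sys}).

To identify this solution, take $r=2$ and let $t\to\infty$. Then $\mathcal G=O(q)$ in trace norm, so $\tau\to1$. On the circle, $H_+=1+O(q)$ and $H_-=(f+O(q))e^{2t\Omega_0}$ in the $L^2$ norm. Cauchy's formula gives $H=1+O(q)$ and $H_-(e^t)=(1+O(q))e^{2t\Omega_0}$, whence (\ref{asym}). Being real and never zero, $\tau$ is positive.

Finally, (\ref{dt}) gives $\dot HH^{-1}=M(1)$. By (\ref{M1}), the matrix
\begin{equation}\label{E}
\mathcal E=H\,(2e^x\sinh t)^{B_0}\quad\text{satisfies}\quad
\partial_t\mathcal E=(P+\Omega)\mathcal E,\qquad \partial_x\mathcal E=B\mathcal E .
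\end{equation}

\medskip\noindent\textbf{The remaining quadrature}\\
We differentiate the determinant of (\ref{TTT}). Using $\dot g=-\mu g$, $\dot J=J\mu$ and $T(J)^{-1}=T(H_+)T(H_-^{-1})$, we get
\[
\frac{\dot\tau}{\tau}=\mathrm{Tr}\big[T(g)^{-1}T(\dot g)+T(\dot J)T(J)^{-1}\big]
=\mathrm{Tr}\big[T(H_-\mu)T(H_-^{-1})-T(\mu)\big].
\]
The operator $T(uv)-T(v)T(u)$ sends $w$ to $\Pi_+(\Pi_-(wu)v)$. In terms of Laurent coefficients its trace is $\sum_{m\ge1}m\tr u_{-m}v_m$. Let $\langle\cdot\rangle$ denote the constant Laurent coefficient on the circle, and put $\nu=\lambda H_-^{-1}H_-'$. The choice $u=H_-^{-1}$, $v=H_-\mu$ yields $\dot\tau/\tau=-\langle\tr\nu\mu\rangle$.

By (\ref{dl}), $\lambda L$ is conjugate to $\nu+\mu$. Here $\nu$ contains only negative powers of $\lambda$, and $\mu$ only non-negative ones, with $\mu(0)=2\Omega_0$. Thus
\[
\langle\tr(\lambda L)^2\rangle=2\langle\tr\nu\mu\rangle-4|\Omega_0|^2 .
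\]
On the other hand, (\ref{lax}) and (\ref{ML}) give
\[
\tfrac12\lambda L=(\Omega+X\lambda^{-1}+\Omega\lambda^{-2}+\cdots)-(Yz-\Omega z^2+Yz^3-\cdots),
\]
so that $\langle\tr(\lambda L)^2\rangle=-4(\tr XY+c|\Omega|^2)/s$. We compare the two expressions and use $|\Omega|^2=|X|^2-\tr B_0^2$. The result is
\begin{equation}\label{Delta}
2\tr PX=\frac{\dot\Delta}{\Delta},\qquad \Delta=e^{2|X_0|^2t}\,(1-q^2)^{2\tr B_0^2}\;\tau .
\end{equation}

\medskip\noindent\textbf{Explicit form}\\
From the coefficients (\ref{rec}) of $F_K$ form the finite sums
\begin{equation}
\Gamma_{ij}(K)=\sum_{m=i+1}^{i+j+1}(-1)^mF_m^TF_{i+j+1-m},\qquad i,j\ge0 .
\end{equation}
In the bases $\lambda^{i+1}$ of $\mathcal H_+$ and $\lambda^{-j}$ of $\mathcal H_-$, the operators $\mathcal F$ and $\mathcal G$ are right multiplications by the block matrices
\begin{equation}
\mathsf a_{ij}=\Gamma_{ij}(B_0),\qquad \mathsf b_{ij}=q^{\,i+j+1}\,e^{2t\Omega_0}\,\Gamma_{ij}(C_0)\,e^{-2t\Omega_0}.
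\end{equation}
With the coefficients of $F_{B_0}$, let $\mathsf u$ be the block row $(F_0,F_1,\dots)$, and let $\mathsf v$ be the block column with $\mathsf v_j=\sum_{m=0}^j(-1)^mF_m^T$. Then (\ref{TTT}) and (\ref{Hplus}) become
\begin{equation}\label{explicit}
\tau=\det(1-\mathsf{ab}),\qquad H=1-\mathsf{ub}\,(1-\mathsf{ab})^{-1}\mathsf v .
\end{equation}

Now treat $q$ as a complex variable, keeping the rotation $e^{2t\Omega_0}$ fixed. The family $\mathcal G$ is holomorphic in trace norm for $|q|<1/r$, and $r>1$ is arbitrary. Hence the determinant $\tau$, and $\tau H$, which is built from its first minor, are holomorphic for $|q|<1$. The bounds are uniform over the compact group of rotations. Each power of $q$ involves only finitely many blocks of $\mathsf b$. This completes the integration.

\concl{2}{For all data $(B_0,Y_0)$, the solution of (\ref{sys}) and the integral of $\tr PX$ are given by (\ref{E}), (\ref{Delta}) and (\ref{explicit}). The function $\tau$ is positive. Both $\tau$ and $\tau H$ are series in powers of $e^{-t}$, whose coefficients are trigonometric polynomials in $t$ obtained from (\ref{rec}) in finitely many steps. These series converge for every $t>0$.}

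\section{Application to the Vacuum Models}
\subsection{Description of the Solution Space}
We return to (\ref{evol}) and (\ref{constr}), and take up the two possibilities for $\theta$.

\subsubsection{Case I: $\theta=1$}
The constraint gives $P=X$. In the frame $S=\Omega$, equations (\ref{evol}) say only that $B$ is a constant $B_0=E_0AE_0^{-1}$. Hence $E=e^{tB_0}E_0$ and $\dot k=|X_0|^2>0$. The additive constant in $k$ is absorbed by a time translation and an automorphism. Renaming $E_0y$ as $y$, we get
\begin{equation}\label{wave}
ds^2=e^{2|X_0|^2t}(-dt^2+dx^2)+\big|e^{(t+x)B_0}dy\big|^2 .
\end{equation}
These are the homogeneous plane waves, known from \cite{Sik} for $n=2$ and from \cite{Her} for $n=3$.

\subsubsection{Case II: $\theta=\coth t$}
Here no freedom is left in the time coordinate. The relation $\tr P=\theta$ means $\tr Y=0$, and the constraint (\ref{constr}) means $\delta=1$. Both quantities are conserved by (\ref{sys}), so both conditions may be imposed at $t=\infty$. The admissible data are thus
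\begin{equation}\label{data}
B_0\ \text{similar to}\ A,\qquad Y_0=Y_0^T,\qquad \tr Y_0=0,\qquad |Y_0|^2=|X_0|^2+1 .
\end{equation}
For each $B_0$, the matrix $Y_0$ ranges over a sphere of dimension $n(n+1)/2-2$.

By Conclusion 1, such data determine $B(t)$ and $P(t)$. By (\ref{vars}) and (\ref{E}), $Ee^{xA}=\mathcal EE_0$, where $E_0$ is any constant matrix with $E_0AE_0^{-1}=B_0$. Two choices of $E_0$ differ by an automorphism. By (\ref{constr}) and (\ref{Delta}), $e^{2k}=\kappa^2\Delta$ with a constant $\kappa>0$. Conversely, these formulae solve (\ref{evol}) and (\ref{constr}) for all data (\ref{data}). Automorphisms do not change $B$, $P$ or $k$, so the only ambiguity in the data is the constant rotation of the frame. We arrive at the main result for the vacuum models.

\concl{3}{For every $n\ge2$ and every non-exceptional $A$ with $\tr A=1$, a vacuum cosmology on $G_A$ is either a plane wave (\ref{wave}) or has the form
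\begin{equation}\label{general}
\begin{split}
ds^2={}&\kappa^2e^{2|X_0|^2t}(1-e^{-2t})^{2\tr B_0^2}\,\tau(t)\,(-dt^2+dx^2)\\
&+\big|H(t)\,(2e^x\sinh t)^{B_0}\,dy\big|^2,\qquad t>0,
\end{split}
\end{equation}
with $\tau$ and $H$ given by (\ref{explicit}). All data (\ref{data}) and all $\kappa>0$ occur. Two triples $(B_0,Y_0,\kappa)$ give the same cosmology if and only if their scales $\kappa$ agree and their pairs $(B_0,Y_0)$ are conjugate under $O(n)$. As $t\to\infty$, the variables $B$, $P$, $\dot k$ of (\ref{general}) converge at the rate $e^{-t}$ to those of the plane wave labelled by $B_0$.}

Let $d$ be the dimension of the space of matrices commuting with $A$. A generic $Y_0$ has a finite stabilizer in $O(n)$, so the number of essential constants is
\[
(n^2-d)+\Big(\frac{n(n+1)}2-2\Big)-\frac{n(n-1)}2+1=n^2+n-1-d .
\]
This is $3$ for Type III, as in \cite{CT1}, and $8$ for a generic five-dimensional model. For $n=2$ the constraints fix the spectrum of $C$. For $n>2$ the traces $\tr C^3,\dots,\tr C^n$ are further integrals of motion.

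The estimates also give stability. Data close to those of an expanding plane wave have $\theta$ close to $1$. They therefore belong either to another plane wave, or to Case II at a large time $t_1$. In the second case (\ref{energy}) and (\ref{late}) yield
\[
|B(t)-B(t_1)|+|P(t)-X(t)|\le \mathrm{const}\cdot e^{-t_1}\qquad (t\ge t_1\ge1),
\]
where the constant depends only on $n$ and on a bound for $|B(t_1)|$. The plane waves are thus stable in every dimension, even if $A$ is perturbed as well. Within the class of groups $G_A$, this answers the questions of \cite{Her,HKL}.

\subsection{The initial singularity}
We study the limit $t\to0$ of Case II in the frame $S=0$. By (\ref{energy}), $sP$ and $sX$ are bounded there, and
\[
\frac{d}{dt}\big[s^2(|P|^2+|X|^2)\big]=2sc|X|^2+2s^2\tr PX .
\]
Hence $s|X|^2$ is integrable at $0$. Put $Z=X+Y=B+C$. Then
\[
\dot Z=\tanh(t/2)\,[X-Y,\Omega],\qquad \frac{d}{dt}\big(s^2|X|^2\big)=2sc|X|^2+2s^2\tr X[P,\Omega].
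\]
Both right-hand sides are $O(s(1+|X|^2))$. So $Z$ has a limit $Z_0$, and $s^2|X|^2$ has a limit, which must be zero by the integrability of $s|X|^2$.

It follows that $tB\to0$, $tC\to0$ and $tP\to Z_0$. By (\ref{constr}), $2sc\dot k=s^2(|P|^2+|X|^2)-1\to|Z_0|^2-1$. Let $\zeta_a$ be the eigenvalues of $Z_0$; their sum is $1$. The eigenvalues of the extrinsic curvature, divided by their sum, tend to
\begin{equation}\label{kasner}
p_0=\frac{|Z_0|^2-1}{|Z_0|^2+1},\qquad p_a=\frac{2\zeta_a}{|Z_0|^2+1},
\end{equation}
and these satisfy the Kasner relations $\sum p=\sum p^2=1$.

We relate the $\zeta_a$ to the late time data through the linear system, in the spirit of \cite{Jim}. Continue $F_K$ along the imaginary axis and define
\begin{equation}
U_K=\lim_{\rho\to+\infty}F_K(i\rho)\,\rho^{-2K_a}.
\end{equation}
The matrix under the limit is unitary. By (\ref{Feq}), its logarithmic derivative is $-2(K_a+i\rho K_s)/(\rho+\rho^3)$, which is integrable at infinity, so the limit exists.

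The two expressions for $\Psi$ show that the transport matrix of $\Psi'=L\Psi$ from $0$ to $i\infty$ is
\[
U=\Psi(i\infty)\Psi(0)^{-1}=H_-(\infty)\,U_{C_0}U_{B_0}^T .
\]
By (\ref{sym}), $H_-(\infty)$ is real orthogonal. A change of frame conjugates $U$ by a real orthogonal matrix. The spectrum of $U^TU$ is therefore independent of the time and of the frame.

In the frame $S=0$ we have, as $t\to0$ and uniformly on the imaginary axis,
\[
L=\frac{Z}{\lambda-1}-\frac{Z}{\lambda+1}+O\Big(\frac{t|C|}{1+|\lambda|^2}\Big).
\]
Hence $U\to e^{-i\pi Z_0}$, and we obtain:

\concl{4}{Every solution (\ref{general}) starts in a Kasner regime with exponents (\ref{kasner}). The numbers $e^{-2\pi i\zeta_a}$ are the eigenvalues of $U_{B_0}^TU_{B_0}\,U_{C_0}^TU_{C_0}$.}

\subsection{Type III and its higher dimensional analogues}
For Type III, a rotation brings the data (\ref{data}) to the form
\[
B_0=\begin{pmatrix}\frac12+\sqrt{\frac14+\omega^2}&\omega\\ -\omega&\frac12-\sqrt{\frac14+\omega^2}\end{pmatrix},\qquad
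Y_0=\sqrt{1+\omega^2}\begin{pmatrix}\cos\psi&\sin\psi\\ \sin\psi&-\cos\psi\end{pmatrix}.
\]
Up to scale, the solutions of Case II thus fill the cylinder of pairs $(\omega,\psi)$, with the single identification $(\omega,\psi)\sim(-\omega,-\psi)$. Each of them tends to the Siklos wave whose parameter, called $\lambda$ in \cite{CT1}, equals $1/(2+4\omega^2)$. For $\omega=0$ this wave is flat.

The solutions with $\omega=0$ provide a check of the formulae, and we can treat them in any dimension. Let $A=\mathrm{diag}(1,0,\dots,0)$ and $B_0=vv^T$, with $v$ a unit vector, and let $Y_0$ be symmetric and traceless with $|Y_0|^2=2$. Then
\[
f=1-\frac{2vv^T}{\lambda+1},\qquad g=\Big(\frac{1-z}{1+z}\Big)^{Y_0}.
\]
Put $G=g(1)=(\tanh\frac t2)^{Y_0}$ and $\hat v=Gv/|Gv|$. The solution of (\ref{fact}) is $H_-=O\,(1-2\hat v\hat v^T/(\lambda+1))$, with $O(t)$ orthogonal, because $H_-gf^{-1}$ then has no poles at $\pm1$. Evaluating this product at $\lambda=1$ gives
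\[
H=O\Big[Gvv^T+(1-\hat v\hat v^T)\,G\Big(1-\frac2sY_0vv^T\Big)\Big].
\]
The operator $\mathcal Fw=2w(1)vv^T\lambda/(\lambda+1)$ has rank one. The operator $\mathcal G$ sends $v^T\lambda/(\lambda+1)$ to $v^T(1-Gg)\lambda/(\lambda+1)$. Hence $\tau=|Gv|^2$. With $y=y_1v+y_\perp$, the metric (\ref{general}) becomes
\begin{equation}
\begin{split}
ds^2={}&4s^2|Gv|^2\big[\kappa^2(-dt^2+dx^2)+e^{2x}dy_1^2\big]\\
&+\big|(1-\hat v\hat v^T)\,G\,(dy_\perp-4e^xY_0v\,dy_1)\big|^2 .
\end{split}
\end{equation}

For $n=2$ we have $s^2|Gv|^2=c^2-2c\cos\psi+1$, and we recover the two-parameter Kinnersley family of \cite{CT2}. Its ends $\psi=0,\pi$ are the diagonal Ellis--MacCallum metrics. These were listed in \cite{CT1} as a separate piece of the solution space, and were noticed in \cite{CT2} to arise as a limit. In the present chart they are the two conical points of one connected surface.

\section{Application to the Einstein--Maxwell Models}
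Let $n=2$, and let $\mathfrak F$ be a source-free Maxwell field which is invariant under $G_A$. The Einstein equations are
\[
R_{\mu\nu}=\mathfrak F_{\mu\rho}\mathfrak F_\nu{}^\rho+{*\mathfrak F}_{\mu\rho}{*\mathfrak F}_\nu{}^\rho .
\]
Since $d(\sigma^1\wedge\sigma^2)=dx\wedge\sigma^1\wedge\sigma^2$, the closed forms $\mathfrak F$ and $*\mathfrak F$ both vanish on the orbits of $\R^2$. The electric and magnetic fields are therefore tangent to these orbits. The mixed components of the source vanish, and we may again set $\beta=0$.

\subsection{Reduction to the same matrix system}
Each of the two closed forms can be written as $d\mathcal A_a\wedge dy^a$. Let $\mathcal A(t,x)$ be the $2\times2$ matrix whose rows are the potentials of $\mathfrak F$ and of $\pm{*\mathfrak F}$. Define
\[
\phi_t\,dt+\phi_x\,dx=\sqrt2\;d\mathcal A\,(Ee^{xA})^{-1},\qquad \phi_\pm=\phi_t\pm\phi_x .
\]
These matrices depend on $t$ only. Duality rotates the two null components of the field by a right angle, in opposite senses. With the appropriate sign of $*\mathfrak F$, the relation between the rows is thus
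\[
\phi_+\in\mathcal C=\Big\{\begin{pmatrix}a_1&a_2\\-a_2&a_1\end{pmatrix}\Big\},\qquad
\phi_-\in\mathcal S=\Big\{\begin{pmatrix}a_1&a_2\\a_2&-a_1\end{pmatrix}\Big\}.
\]
Note that $\mathcal{SS}\subset\mathcal C$, while $\mathcal{CS}$ and $\mathcal{SC}$ lie in $\mathcal S$. In particular $\phi_+^T\phi_-$ is symmetric and traceless.

By (\ref{ricci}), the field equations are $DB=[P,B]$ together with
\begin{align}
DP+\theta P&=X+[X,\Omega]-\tfrac12(\phi_t^T\phi_t-\phi_x^T\phi_x),\label{em1}\\
\dot\phi_x&=\phi_tB-\phi_x(P+S),\label{em2}\\
\dot\phi_t+\theta\phi_t&=\phi_t(P-S)+\phi_x-\phi_xB^T,\label{em3}\\
2\dot k(\theta\pm1)&=\dot\theta+|P\pm X|^2+\tfrac12|\phi_\pm|^2 .\label{em4}
\end{align}
Equations (\ref{em2}) and (\ref{em3}) are the curl and divergence forms of Maxwell's equations. The trace of (\ref{em1}) is again $\dot\theta=1-\theta^2$.

We now assemble these quantities into $6\times6$ matrices, following the $O(d,d+m)$ form of reduced string gravity \cite{MS}. Put
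\begin{equation}
\iota(K,\phi)=\begin{pmatrix}K&0&0\\ \phi&0&0\\ 0&-\phi^T&-K^T\end{pmatrix},\qquad
\begin{aligned}\mathbf P+\mathbf S&=\iota(P+S,\phi_t),\\ \mathbf B=\mathbf X+\bOm&=\iota(B,\phi_x).\end{aligned}
\end{equation}
Bold letters will denote the objects of section 2 built from these matrices. Multiplication shows that $[\iota(K,\phi)_s,\iota(\tilde K,\tilde\phi)_a]$ has the blocks
\begin{equation}\label{blocks}
\begin{aligned}
(1,1)&:\ [K_s,\tilde K_a]+\tfrac14(\phi^T\tilde\phi+\tilde\phi^T\phi), & (2,1)&:\ \tfrac12(\phi\tilde K_a-\tilde\phi K_s),\\
(3,1)&:\ \tfrac14(\tilde\phi^T\phi-\phi^T\tilde\phi), & (2,2)&:\ 0 .
\end{aligned}
\end{equation}
The other blocks repeat these, up to sign and transposition.

Consider (\ref{evol}) for the bold matrices, with the same $\theta$. The blocks $(1,1)$ and $(2,1)$ of its first equation are $DB=[P,B]$ and (\ref{em2}). The block $(3,1)$ states that $\phi_t^T\phi_x$ is symmetric, which holds because $\phi_+^T\phi_-$ is symmetric. By (\ref{blocks}), its second equation reduces to (\ref{em1}) and (\ref{em3}). Thus the evolution equations are precisely the bold version of (\ref{evol}).

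Since $|\iota(K,\phi)_s|^2=2|K_s|^2+|\phi|^2$, equations (\ref{em4}) become
\begin{equation}\label{emc}
2\dot k=\tr\mathbf{PX},\qquad |\mathbf P-\theta\mathbf X|^2=(\theta^2-1)(2+|\mathbf X|^2).
\end{equation}
We therefore have the same two cases as in vacuum. We treat them in the frame $S=\Omega$.

\subsection{Description of the Solution Space}
\subsubsection{Case I: $\theta=1$}
Here $P=X$ and $\phi_-=0$, while $B=B_0$ and $\phi_t=\phi_x=b_0\in\mathcal C$ are arbitrary constants with $B_0$ similar to $A$. The metric is (\ref{wave}), with $|X_0|^2$ replaced by $|X_0|^2+\frac12|b_0|^2$, and the Maxwell field is null. These are the known electromagnetic plane waves (see \cite{Yam}).

\subsubsection{Case II: $\theta=\coth t$}
Put $b=\frac12\phi_+$ and $\chi=\frac12e^t\phi_-$, so that
\begin{equation}\label{bold}
\mathbf B=\iota(B,b-q\chi),\qquad \mathbf Y=\iota(Y,\chi-qb)_s,\qquad \mathbf S-\bOm=\iota(0,2q\chi)_a .
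\end{equation}
Let $\Sigma_\pm$ be the traceless parts of $P\pm X$. The sum and the difference of (\ref{em2}) and (\ref{em3}) are
\[
\dot b=-\frac{q}{2s}\,b+q\chi\Sigma_+,\qquad \dot\chi=-\frac{q}{2s}\,\chi+e^tb\Sigma_--2\chi\Omega .
\]
These equations preserve $b\in\mathcal C$ and $\chi\in\mathcal S$. The equations for $B$ and $Y$ are (\ref{late}), with the extra term $-(1-q^2)b^T\chi$ in $\dot Y$.

Since $e^t\Sigma_-=2Y+O(q)$, the whole system has the form (\ref{model}), with $\xi=(B,b)$, $\eta=(Y,\chi)\in\mathcal S\times\mathcal S$ and
\[
\Lambda(\xi)\eta=\big(2[\Omega,Y]-b^T\chi,\ 2bY-2\chi\Omega\big).
\]
This operator is antisymmetric for the norm $2|Y|^2+|\chi|^2$. Estimate (\ref{energy}), applied to the bold matrices, shows that all solutions exist for $t>0$ and are bounded at late times. They therefore correspond one-to-one to their limits $(B_0,b_0)$ and $(Y_0,\chi_0)$.

The constraint (\ref{emc}) fixes the conserved quantity $|\mathbf Y|^2-|\mathbf X|^2$ to be $2$. The admissible data are thus
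\begin{equation}\label{emdata}
\begin{gathered}
B_0\ \text{similar to}\ A,\qquad b_0\in\mathcal C,\qquad Y_0,\chi_0\in\mathcal S,\\
2|Y_0|^2+|\chi_0|^2=2|X_0|^2+|b_0|^2+2 .
\end{gathered}
\end{equation}
For each plane wave $(B_0,b_0)$ they form a 3-sphere.

It remains to write down the fields. By (\ref{bold}), the frame with $\mathbf S=\bOm$ is reached by a rotation $\mathbf O(t)=1+O(q)$. Set
\begin{equation}\label{bdata}
\mathbf B_0=\iota(B_0,b_0),\qquad \mathbf Y_0=\iota(Y_0,\chi_0)_s .
\end{equation}
Formula (\ref{blocks}) gives $\iota(\Lambda_0\eta)_s=2[\bOm_0,\iota(\eta)_s]$. Hence (\ref{bdata}) are the data of the rotated solution in the sense of (\ref{asym}). Let $\mathbf H$, $\boldsymbol\Delta$ and $\boldsymbol{\mathcal E}$ be the corresponding functions of section 2.4.

The matrix $\mathbf O^{-1}\mathbf H$ tends to $1$, and it solves a linear equation whose coefficient $\mathbf P+\mathbf S-\theta\mathbf B$ is $O(q)$ and lies in the range of $\iota$. It follows that $\mathcal V=\mathbf O^{-1}\boldsymbol{\mathcal E}$ is block lower triangular, with diagonal $(\hat E,1,\hat E^{-T})$ for some $\hat E$. It satisfies
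\[
d\mathcal V=\big[(\mathbf P+\mathbf S)\,dt+\mathbf B\,dx\big]\mathcal V .
\]
The block $(1,1)$ of this equation shows that $\hat E=Ee^{xA}$, after a constant linear change of $y$. The block $(3,2)$ gives $d(\hat E^T\mathcal V_{32})=-\sqrt2\,d\mathcal A^T$.

The rotation drops out of $\mathcal M=\mathcal V^T\mathcal V=\boldsymbol{\mathcal E}^T\boldsymbol{\mathcal E}$. Its blocks satisfy $\mathcal M_{33}=h^{-1}$ and $\mathcal M_{33}^{-1}\mathcal M_{32}=\hat E^T\mathcal V_{32}$. Lastly, (\ref{emc}) and (\ref{Delta}) give $4\dot k=\dot{\boldsymbol\Delta}/\boldsymbol\Delta$. Collecting these facts, we have:

\concl{5}{Every Einstein--Maxwell cosmology of non-exceptional Class B, with an invariant Maxwell field, is either a plane wave or is given for $t>0$ by
\begin{equation}
ds^2=\kappa^2\sqrt{\boldsymbol\Delta}\,(-dt^2+dx^2)+dy^T\mathcal M_{33}^{-1}dy,\qquad
\mathcal A=-\frac1{\sqrt2}\,\mathcal M_{23}\mathcal M_{33}^{-1}.
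\end{equation}
The first row of $\mathcal A$ is the potential. The functions $\boldsymbol\Delta$ and $\mathcal M=\boldsymbol{\mathcal E}^T\boldsymbol{\mathcal E}$ are computed from (\ref{bdata}) by (\ref{E}), (\ref{Delta}) and (\ref{explicit}). All data (\ref{emdata}) and all $\kappa>0$ occur. The only identification is by $O(2)$, which conjugates $B_0$, $Y_0$ and acts on the first rows of $b_0$, $\chi_0$ as on vectors. Each solution converges, in the variables $B$, $P$, $\phi_\pm$, to the plane wave $(B_0,b_0)$.}

There are seven essential constants for Types III, IV, VI$_h$ and VII$_h$, and five for Type V. One of them is the angle of a duality rotation.

As a check, take Type V with $b_0=Y_0=0$, so that $|\chi_0|^2=3$. The equations above give $b=Y=0$ and $\chi=\chi_0/\sqrt{1-q^2}$. Then $e^{2k}\propto e^{3t/2}s^{-1/2}$, which is the Ftaclas--Cohen solution as written in \cite{Yam}. It corresponds to $\boldsymbol\tau=(1-q^2)^{-3}$. The first terms of the determinant (\ref{explicit}) are indeed $1+4q^2|[\mathbf X_0,\mathbf Y_0]|^2=1+3q^2$.

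\section{Discussion}
Once the automorphisms have been divided out, a Class B model of the kind treated here is described by two matrices. One of them, $B$, carries the structure constants. The other, $C$, is built from the velocities, and it evolves isospectrally as well. At late times each matrix defines a linear differential equation, and the factorization (\ref{fact}) glues the two together. The reality of the metric makes this possible for all data and all times. This is why no singular or resonant cases have to be listed separately.

The second order equation of \cite{CT1} and its Painlev\'e solution \cite{CT2} describe the vacuum case $A=\mathrm{diag}(1,0)$. Conclusion 3 replaces them by a parametrization without gaps or repetitions, valid for every non-exceptional $A$ in every dimension. Conclusion 5 does the same for the Einstein--Maxwell models. Matter content and higher dimensions were the two extensions proposed at the end of \cite{CT1}.

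The results have definite limits. The general solution is given by convergent series, not by elementary functions. Conclusion 4 determines the numbers $\zeta_a$ only modulo integers. For an exceptional $A$ our formulae give exactly the solutions with $\dot\beta=0$, and say nothing about the others. Unimodular groups, and groups without an abelian normal subgroup of codimension one, are not covered.

\end{document}
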